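\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}

\begin{document}

\title{A short proof of the strong limit theorems\\ for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A step-reinforced random walk either takes a fresh step or copies a uniformly chosen
earlier one, keeping its sign under positive reinforcement and reversing it under
negative reinforcement. Hu and Zhang proved strong invariance principles for these walks
under a second moment, and strong laws of large numbers under a first moment. We give a
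short proof of these theorems, including the critical case and the uniform
approximations in probability. A single lemma writes the walk as a power-weighted sum of
martingale differences with a negligible error. Skorohod embedding and Brownian scaling
then give all the approximations. No genealogical trees, asymptotics of means and
variances, Gamma functions or regular variation are needed.
\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$. Consider mutually independent random variables $X_n$ $(n\ge1)$ and
$\varepsilon_n,U_n$ $(n\ge2)$, where the $X_n$ are real and identically distributed,
$\varepsilon_n$ is Bernoulli with mean $p$, and $U_n$ is uniform on $\{1,\dots,n-1\}$.
Given a sign $\theta\in\{1,-1\}$, put $\xi_1=X_1$ and
\begin{equation}\label{def}
\xi_n=\begin{cases} X_n, & \text{if }\varepsilon_n=0,\\
\theta\,\xi_{U_n}, & \text{if }\varepsilon_n=1,\end{cases}\qquad n\ge2.
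\end{equation}
Let $S(0)=0$ and $S(n)=\xi_1+\dots+\xi_n$. For $\theta=1$ this is the positively
step-reinforced random walk, written $\hat S$. For $\theta=-1$ it is the negatively
step-reinforced random walk, written $\check S$.

The positive rule goes back to Simon \cite{Simon} and the negative rule to Bertoin
\cite{Ber24}. With symmetric $\pm1$ steps, both give elephant random walks \cite{ST},
for which Coletti, Gava and Sch\"utz \cite{CGS} found a strong invariance principle. For
general steps of finite variance, functional central limit theorems are due to Bertoin
\cite{Ber21} and to Bertenghi and Rosales-Ortiz \cite{BR}. Hu and Zhang \cite{HZ} then
obtained the three theorems below, which have since been used in \cite{HWD,Qin}. Aguech,
Ben Hariz, El Machkouri and Faouzi \cite{ABEF} reproved the first theorem without trees,
for a larger class of walks. We know of no proof of the other two besides that of
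\cite{HZ}.

Whenever the moments exist, set
\[
m_i=\E(X_1^i),\qquad \sigma^2=m_2-m_1^2,\qquad
\check\mu=\frac{1-p}{1+p}\,m_1,\qquad \check\sigma^2=m_2-\check\mu^2 .
\]
The integer part of $x$ is denoted by $[x]$.

\begin{thm}\label{LLN}
Let $\E|X_1|<\infty$. Then $\hat S(n)/n\to m_1$ and $\check S(n)/n\to\check\mu$ almost
surely.
\end{thm}

Our main purpose is to give a short proof of the next two theorems. The conditions
$\sigma>0$ and $\check\sigma>0$ are needed for the formulas to make sense, and can fail
only when $X_1$ is constant.

\begin{thm}\label{pos}
Let $\E(X_1^2)<\infty$, $\sigma>0$ and $p\le1/2$. An extension of the probability space
carries a standard Brownian motion $W$ with the following properties. When $p<1/2$,
\begin{gather}
\frac{\sqrt{1-2p}}{\sigma}\,\frac{\hat S(n)-m_1n}{n^p}-W(n^{1-2p})
=o\big(\sqrt{n^{1-2p}\log\log n}\big)\quad a.s.,\label{as1}\\
\sup_{0\le t\le1}\Big|\frac{\sqrt{1-2p}}{\sigma}\,\frac{\hat S([nt])-m_1[nt]}{\sqrt n}
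-\frac{t^pW((nt)^{1-2p})}{\sqrt{n^{1-2p}}}\Big|\toP0.\label{pr1}
\end{gather}
When $p=1/2$,
\begin{gather}
\frac{\hat S(n)-m_1n}{\sigma\sqrt n}-W(\log n)
=o\big(\sqrt{\log n\,\log\log\log n}\big)\quad a.s.,\label{as2}\\
\frac1{\sqrt{\log n}}\sup_{1/n\le t\le1}
\Big|\frac{\hat S([nt])-m_1[nt]}{\sigma\sqrt{[nt]}}-W(\log(nt))\Big|\toP0.\label{pr2}
\end{gather}
\end{thm}

\begin{thm}\label{neg}
Let $\E(X_1^2)<\infty$ and $\check\sigma>0$. For every $p\in(0,1)$, an extension of the
probability space carries a standard Brownian motion $W$ for which
\begin{gather}
\frac{\sqrt{2p+1}}{\check\sigma}\,\frac{\check S(n)-\check\mu n}{n^{-p}}-W(n^{2p+1})
=o\big(\sqrt{n^{2p+1}\log\log n}\big)\quad a.s.,\label{as3}\\
\sup_{0\le t\le1}\Big|\frac{\sqrt{2p+1}}{\check\sigma}\,
\frac{\check S([nt])-\check\mu[nt]}{\sqrt n}
-\frac{t^{-p}W((nt)^{2p+1})}{\sqrt{n^{2p+1}}}\Big|\toP0,\label{pr3}
\end{gather}
where the Brownian term in \eqref{pr3} is read as $0$ at $t=0$.
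\end{thm}

Like the proof in \cite{HZ}, ours embeds a martingale in Brownian motion. It is shorter
for three reasons.

First, we truncate the steps $\xi_n$ and not the inputs $X_n$. This idea, and the fact
behind it that $|\xi_n|$ has the law of $|X_1|$, are taken from \cite{ABEF}, where they
serve to prove laws of large numbers and central limit theorems. There is then no second
walk to compare with $S$, and no need to count the copies of a step as in
\cite[Lemmas 4.3--4.5]{HZ}.

Second, we do not turn the walk into an exact martingale by the usual Gamma-function
weights \cite{Bercu,HZ,ABEF}. We use from the outset the linear centring, the power of
$n$ and the clock that appear in the theorems. The resulting error is small enough to be
treated together with the truncation error. This removes both the asymptotics of means
and variances \cite[Lemmas 4.2 and 4.6]{HZ} and the later change of normalisation
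\cite[Lemma 4.7]{HZ}.

Third, we regard the embedded walk as a random time change of its Gaussian limit. That
limit is continuous and scales like Brownian motion, so one short argument gives
\eqref{pr1}, \eqref{pr2} and \eqref{pr3}, in spite of the singular factor $t^{-p}$ in
\eqref{pr3}. It replaces the invariance principle with regularly varying weights in
\cite[Theorem 2.2]{HZ}.

Section \ref{s2} states two general results, and Section \ref{s3} proves them from
textbook facts. Theorems \ref{LLN}--\ref{neg} are proved in Section \ref{s4}.

\section{Invariance principles for martingales and time changes}\label{s2}

\begin{thm}\label{embed}
Let $\{Y_n,n\ge1\}$ be a martingale difference sequence with finite fourth moments, and
let $\{h_n,n\ge2\}$ be positive numbers increasing to infinity. Assume that
\begin{equation}\label{cond}
\frac1{h_n}\sum_{k=1}^nY_k^2\to1\quad a.s.\qquad\text{and}\qquad
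\sum_{n\ge2}\frac{\E(Y_n^4)}{h_n^2}<\infty .
\end{equation}
Then an extension of the probability space carries a standard Brownian motion $W$ and
random times $T_n\ge0$ such that, almost surely,
\[
\sum_{k=1}^nY_k=W(T_n),\qquad \frac{T_n}{h_n}\to1,\qquad
W(T_n)-W(h_n)=o\big(\sqrt{h_n\log\log h_n}\big).
\]
\end{thm}

\begin{thm}\label{change}
Let $G$ be a continuous process on $[0,\infty)$ such that
$G_x:=\{x^{-1/2}G(xt),\,t\ge0\}$ has the law of $G$ for every $x>0$. Let $Z$ be a
c\`adl\`ag process and $\rho$ a nonnegative process on $[0,\infty)$. Assume that almost
surely, as $t\to\infty$,
\begin{equation}\label{tc}
\rho(t)/t\to1\qquad\text{and}\qquad Z(t)=(1+o(1))\,G(\rho(t))+o(\sqrt t).
\end{equation}
Then $x^{-1/2}\sup_{0\le t\le x}|Z(t)-G(t)|\toP0$ as $x\to\infty$.
\end{thm}

\begin{rem}
Both results rest on classical arguments. Theorem \ref{embed} is the simplest case of the
method of Strassen \cite{Str} and Heyde and Scott \cite{HS}, which also underlies
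\cite[Theorem 2.1]{HZ}. The proof of Theorem \ref{change} is the usual passage from
Skorohod embedding to Donsker's theorem \cite[Chapter 14]{Kal}, carried out for $G$
instead of $W$.
\end{rem}

\section{Proofs of Theorems \ref{embed} and \ref{change}}\label{s3}

We use three textbook facts. All of them are also used in \cite{HZ}.

\begin{itemize}
\item[(A)] If $\{\eta_n\}$ is a martingale difference sequence, $0<b_n\uparrow\infty$ and
$\sum_n b_n^{-2}\E(\eta_n^2)<\infty$, then $\sum_{k\le n}\eta_k=o(b_n)$ a.s. Indeed,
$\sum_n\eta_n/b_n$ converges a.s.\ as an $L^2$-bounded martingale, and Kronecker's lemma
applies.

\item[(B)] (Skorohod embedding, \cite[Theorem A.1]{HH}.) Let $\{Y_n\}$ be a martingale
difference sequence with finite fourth moments. On an extension of the probability space
there are a standard Brownian motion $W$ and variables $\tau_n\ge0$ such that
$Y_1+\dots+Y_n=W(\tau_1+\dots+\tau_n)$ a.s.\ and
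\[
\E(\tau_n-Y_n^2\mid Y_k,\tau_k,\ k<n)=0,\qquad \E(\tau_n^2)\le C\,\E(Y_n^4),
\]
where $C$ is an absolute constant. (In \cite{HH} a copy of $\{Y_n\}$ is embedded. The
transfer theorem \cite[Theorem 6.10]{Kal} moves $W$ and $\{\tau_n\}$ to an extension of
the original space.)

\item[(C)] (\cite[Lemma 14.7]{Kal}.) A standard Brownian motion satisfies
\[
\lim_{\lambda\downarrow1}\ \limsup_{t\to\infty}\ \sup_{t\le u\le\lambda t}
\frac{|W(u)-W(t)|}{\sqrt{t\log\log t}}=0\quad a.s.
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{embed}]
Take $W$ and $T_n=\tau_1+\dots+\tau_n$ from (B). The variables $\tau_n-Y_n^2$ are
martingale differences with second moments at most $(C+1)\E(Y_n^4)$. By (A),
$T_n-\sum_{k\le n}Y_k^2=o(h_n)$ a.s., and so $T_n/h_n\to1$ a.s. For the last assertion,
apply (C) with $t=\min(T_n,h_n)$ and $u=\max(T_n,h_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
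For $0<\delta<1$ and a continuous function $f$, put
\[
\Phi_\delta(f)=\sup_{s,u\in[0,2],\ |s-u|\le\delta}|f(s)-f(u)|
+\delta\sup_{s\in[0,2]}|f(s)|+\delta .
\]
By \eqref{tc}, there is almost surely a finite $t_0$ such that for $t\ge t_0$,
\[
|\rho(t)-t|\le\delta t\quad\text{and}\quad
|Z(t)-G(t)|\le|G(\rho(t))-G(t)|+\delta|G(\rho(t))|+\delta\sqrt t .
\]
Hence $x^{-1/2}|Z(t)-G(t)|\le\Phi_\delta(G_x)$ for $t_0\le t\le x$. Once $x$ is large,
this bound holds for $t\le t_0$ as well, because $Z-G$ is bounded on $[0,t_0]$ and
$\Phi_\delta\ge\delta$. Since $G_x$ has the law of $G$, for every $\eta>0$ we obtain
\[
\limsup_{x\to\infty}\PP\Big(x^{-1/2}\sup_{0\le t\le x}|Z(t)-G(t)|>\eta\Big)
\le\PP(\Phi_\delta(G)>\eta).
\]
As $G$ is continuous, the last probability tends to $0$ with $\delta$.
\end{proof}

\section{Proofs of main results}\label{s4}

As in \cite{ABEF}, both signs are handled at once by setting
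\[
a=\theta p,\qquad \mu=\frac{(1-p)m_1}{1-a},\qquad R_n=S(n)-\mu n .
\]
Thus $\mu=m_1$ for $\hat S$ and $\mu=\check\mu$ for $\check S$. Let
$\mathscr F_n=\sigma(\xi_1,\dots,\xi_n)$, with $\mathscr F_0$ trivial. By \eqref{def},
every bounded Borel function $f$ satisfies
\begin{equation}\label{kernel}
\E(f(\xi_{n+1})\mid\mathscr F_n)=(1-p)\,\E f(X_1)+\frac pn\sum_{k=1}^nf(\theta\xi_k),
\qquad n\ge1.
\end{equation}
Taking expectations with $f$ even shows, by induction, that $|\xi_n|$ has the law of
$|X_1|$ for all $n$.

\begin{lemma}\label{key}
Let $r\in\{1,2\}$ and $\E|X_1|^r<\infty$. There are a martingale difference sequence
$\{D_n\}$ and random variables $e_n$ such that
\begin{equation}\label{rep}
n^{-a}R_n=\sum_{k=1}^nk^{-a}(D_k+e_k),\qquad n\ge1,
\end{equation}
and
\begin{itemize}
\item[(i)] $\sum_nn^{-2}\,\E|D_n|^{2r}<\infty$;
\item[(ii)] $D_{n+1}=\xi_{n+1}-\mu-aR_n/n+o(1)$ a.s.;
\item[(iii)] $e_n\to0$ a.s., and if $r=2$ then $\sum_n|e_n|/\sqrt n<\infty$ a.s.
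\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi_n(x)=xI(|x|^r\le n)$ and
\[
D_n=\varphi_n(\xi_n)-\E(\varphi_n(\xi_n)\mid\mathscr F_{n-1}),\qquad
\delta_n=(1-p)\,\E\big(X_1I(|X_1|^r>n)\big).
\]
Define $e_1=R_1-D_1$ and $e_{n+1}=R_{n+1}-(1+1/n)^aR_n-D_{n+1}$. Then \eqref{rep} holds by
telescoping.

(i) Recall that $|\xi_n|$ has the law of $|X_1|$. By Jensen's inequality and the bound
$\sum_{n\ge y}n^{-2}\le2/y$ for $y>0$,
\[
\sum_n\frac{\E|D_n|^{2r}}{n^2}
\le16\sum_n\frac{\E\big(|X_1|^{2r}I(|X_1|^r\le n)\big)}{n^2}\le32\,\E|X_1|^r .
\]

(ii) We have $\sum_n\PP(|\xi_n|^r>n)\le\E|X_1|^r<\infty$. So almost surely
$|\xi_n|^r\le n$ for all large $n$, and therefore also $\max_{k\le n}|\xi_k|^r\le n$ for
all large $n$. From then on, $\varphi_{n+1}$ leaves $\pm\xi_1,\dots,\pm\xi_{n+1}$
unchanged. Apply \eqref{kernel} to $f=\varphi_{n+1}$ and use $(1-p)m_1=(1-a)\mu$. Almost
surely, for all large $n$,
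\begin{equation}\label{D}
D_{n+1}=\xi_{n+1}-(1-p)m_1+\delta_{n+1}-\frac an S(n)
=\xi_{n+1}-\mu-\frac anR_n+\delta_{n+1}.
\end{equation}
This proves (ii), as $\delta_n\to0$.

(iii) The series $\sum_kk^{-5/4}|\xi_k-\mu|$ has finite mean and dominates
$n^{-5/4}|R_n|$, so $R_n=O(n^{5/4})$ a.s. Since $R_{n+1}-R_n=\xi_{n+1}-\mu$, it follows
from \eqref{D} that almost surely, for all large $n$,
\[
e_{n+1}+\delta_{n+1}=\Big(1+\frac an-\Big(1+\frac1n\Big)^a\Big)R_n
=O(n^{-2}|R_n|)=O(n^{-3/4}).
\]
Hence $e_n\to0$ a.s. For $r=2$ it remains to note that
\[
\sum_n\frac{|\delta_n|}{\sqrt n}\le\E\Big(|X_1|\sum_{1\le n<X_1^2}n^{-1/2}\Big)
\le2\,\E(X_1^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
Use Lemma \ref{key} with $r=1$, and note that $a<1$. By (i), fact (A) applies with
$\eta_n=n^{-a}D_n$ and $b_n=n^{1-a}$, and gives $\sum_{k\le n}k^{-a}D_k=o(n^{1-a})$ a.s.
By (iii), $\sum_{k\le n}k^{-a}e_k=o(n^{1-a})$ a.s. So \eqref{rep} yields $R_n=o(n)$ a.s.
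\end{proof}

\begin{proof}[Proofs of Theorems \ref{pos} and \ref{neg}]
Here $a\le1/2$, and $v:=m_2-\mu^2$ equals $\sigma^2$ for $\hat S$ and $\check\sigma^2$ for
$\check S$. Put
\[
(h_n,\,c)=\begin{cases}\big(n^{1-2a},\ \sqrt{(1-2a)/v}\,\big),& a<1/2,\\[2pt]
\big(\log n,\ 1/\sqrt v\,\big),& a=1/2.\end{cases}
\]
In both cases $h_n\uparrow\infty$ and
\begin{equation}\label{h}
c^2v\sum_{k=1}^nk^{-2a}\sim h_n,\qquad \frac{n^{-2a}}{h_n}=O\Big(\frac1n\Big).
\end{equation}
Use Lemma \ref{key} with $r=2$, and let $Y_n=cn^{-a}D_n$.

We first check \eqref{cond}. Its second condition follows from (i) and \eqref{h}. For the
first, observe that $\{\xi_n^2\}$ is the positively reinforced sequence built from
$\{X_n^2\}$. Theorem \ref{LLN}, applied to $\{\xi_n\}$ and to $\{\xi_n^2\}$, gives
$n^{-1}\sum_{k\le n}(\xi_k-\mu)^2\to v$ a.s. By (ii) and Theorem \ref{LLN},
$D_n-(\xi_n-\mu)\to0$ a.s. The triangle inequality in $\mathbb R^n$ now shows that
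$A_n:=\sum_{k\le n}(D_k^2-v)=o(n)$ a.s. Summing by parts and using \eqref{h},
\begin{align*}
\sum_{k=1}^nk^{-2a}(D_k^2-v)
&=n^{-2a}A_n+\sum_{k=1}^{n-1}\big(k^{-2a}-(k+1)^{-2a}\big)A_k\\
&=o(n^{1-2a})+\sum_{k=1}^{n-1}o(k^{-2a})=o(h_n)\quad a.s.
\end{align*}
Thus $\sum_{k\le n}Y_k^2\sim h_n$ a.s., as required.

Let $W$ and $T_n$ be given by Theorem \ref{embed}, with $T_0=0$. By (iii) and \eqref{h},
the series $\sum_{k\ge2}k^{-a}|e_k|/\sqrt{h_k}$ converges a.s., so
$\sum_{k\le n}k^{-a}e_k=o(\sqrt{h_n})$ a.s.\ by Kronecker's lemma. Therefore \eqref{rep}
becomes
\begin{equation}\label{main}
c\,n^{-a}R_n=W(T_n)+o(\sqrt{h_n}),\qquad T_n/h_n\to1\qquad a.s.
\end{equation}
Since $W(T_n)-W(h_n)=o(\sqrt{h_n\log\log h_n})$ a.s., this proves \eqref{as1},
\eqref{as2} and \eqref{as3}.

We turn to the uniform statements, keeping the same $W$. If $a<1/2$, set $G(0)=0$ and
\[
G(t)=t^aW(t^{1-2a})\quad(t>0),\qquad Z(t)=cR_{[t]},\qquad \rho(t)=T_{[t]}^{1/(1-2a)} .
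\]
The process $G$ is a.s.\ continuous at $0$: for every $\gamma<1/2$ we have
$W(s)=O(s^\gamma)$ as $s\downarrow0$, and $a+\gamma(1-2a)>0$ when $\gamma$ is close to
$1/2$. By Brownian scaling, $G_x$ has the law of $G$. By \eqref{main}, almost surely
$\rho(t)/t\to1$ and
\[
Z(t)=\big([t]/\rho(t)\big)^a\,G(\rho(t))+o(\sqrt t),\qquad t\to\infty .
\]
Theorem \ref{change} gives $n^{-1/2}\sup_{0\le t\le1}|cR_{[nt]}-G(nt)|\toP0$. This is
\eqref{pr1} for $a=p$ and \eqref{pr3} for $a=-p$.

If $a=1/2$, set
\[
G=W,\qquad Z(s)=cR_{[e^s]}/\sqrt{[e^s]},\qquad \rho(s)=T_{[e^s]} .
\]
Again \eqref{main} gives \eqref{tc}. The conclusion of Theorem \ref{change}, with
$x=\log n$ and $s=\log(nt)$, is \eqref{pr2}.
\end{proof}

\begin{rem}
In the unbalanced walk of \cite{ABEF}, the sign $\theta$ in \eqref{def} is replaced by
i.i.d.\ signs $\theta_n$, independent of everything else. Keep $p\in(0,1)$ and put
$a=p\,\E\theta_2$. The only change in this section is that the sum in \eqref{kernel} is
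averaged over the sign. Hence \eqref{main}, and both kinds of approximation drawn from
it, hold for that walk whenever $a\le1/2$ and $0<v<\infty$.
\end{rem}

\end{document}
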